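\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\be}{\mathbf e}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\title{Existence and selection of fully developed fingers\\ in a model of epithelial tissue spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free boundary model of a spreading epithelial monolayer proposed by R.~Alert, C.~Blanch-Mercader and J.~Casademunt. We prove that it has fingers of Saffman--Taylor type: semi-infinite protrusions with asymptotically parallel sides whose tip advances at a constant speed. The speed and the width are selected by a solvability condition, which can have arbitrarily many roots. For open sets of parameters we also construct periodic traveling waves with overhanging fingers whose length exceeds any prescribed multiple of the period. Both kinds of waves occur on either side of the threshold of the long-wave instability of the flat front. The results hold near an explicit point on the wetting transition, where we show that the normal velocity of a slowly varying front of any amplitude obeys a local geometric law.
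\end{abstract}

\section{Introduction}

The edge of an epithelial monolayer that invades a free substrate seldom stays straight. It sends out long multicellular protrusions, known as fingers \cite{Pou,Ref,Vish}. R.~Alert, C.~Blanch-Mercader and J.~Casademunt \cite{ABC} described the monolayer as an active polar fluid and showed that traction forces make a flat edge unstable to long waves. Simulations of this model \cite{TBM} display protrusions, secondary instabilities and tip splitting. L.~Berlyand, A.~Rybalko, V.~Rybalko and C.~A.~Safsten \cite{BRRS} proved that periodic traveling waves bifurcate from the flat front, and analyzed their stability near the bifurcation point. These waves are nearly sinusoidal, with height small compared to the period. This leaves open whether the model, which contains no leader cells, can sustain an actual finger, and if so, what fixes its width and speed.

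In this work we construct such fingers. After scaling, the model has three parameters. We find a point $\varpi_*$ in the parameter space at which the speed of a large circular front vanishes up to third order in its curvature. Denoting by $\ve$ the distance to $\varpi_*$, up to a constant factor, we prove the following.
\begin{itemize}
\item There are traveling waves in which the tissue is a single semi-infinite finger, with parallel sides at rest and an advancing tip (Theorem~\ref{th:finger}). The width is of order $\ve^{-1}$ and the speed is of order $\ve^3$. One parameter has to be adjusted so that the sides neither spread nor retract.
\item The rescaled speed of a slowly varying finger must approach a zero of an analytic function $h$ (Theorem~\ref{th:select}), and each sign change of $h$ produces a finger. At the threshold of the long-wave instability $h$ changes sign infinitely often (Lemma~\ref{lem:osc}).
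\item For every $N$ there is an open set of parameters for which the model has a periodic advancing front whose fingers are more than $N$ periods long (Theorem~\ref{th:per}). This front is not a graph. The set includes parameters for which the flat front spreads and is unstable, which is the situation studied in \cite{ABC,BRRS}.
\end{itemize}
The proofs rest on Theorem~\ref{th:red}. It says that near $\varpi_*$ the normal velocity of a front with small and slowly varying curvature $\kappa$ is
\begin{equation}\label{eq:law}
V\approx a_0+a_1\kappa+a_2\kappa^2+a_3\kappa^3+d\,\kappa_{ss},\qquad d>0,
\end{equation}
where $s$ is arclength. The slope of the front is not restricted, and the error estimate loses no derivatives. This allows us to turn solutions of \eqref{eq:law} into exact solutions of the free boundary problem.

The selection of a finger is a classical problem of pattern formation. It goes back to P.~Saffman and G.~I.~Taylor \cite{ST}; see \cite{XT} for rigorous results in the Hele-Shaw cell. Laws of the form \eqref{eq:law} were introduced by R.~Brower, D.~Kessler, J.~Koplik and H.~Levine \cite{BKKL} as phenomenological models of crystal growth, and a curvature-dependent motility was postulated for epithelia in \cite{Mark}. Here the law is derived. Without the terms $a_0$, $a_2\kappa^2$ and $a_3\kappa^3$, the equation for a steady finger becomes $\delta\theta'''+\theta'=\cos\theta$, which is known to have no monotone finger solution \cite{KS,AM,Troy}. In crystal growth such solutions are recovered by adding anisotropy \cite{KKL}. The tissue model is isotropic, and we show that the term $a_2\kappa^2$ plays this role. The idea of shooting from the far field to a symmetry condition at the tip is taken from that literature. We know of no earlier construction of fingers of the above kinds in the model of \cite{ABC}.

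The paper is organized as follows. Section~\ref{sec:model} describes the model. In Section~\ref{sec:flat} we locate $\varpi_*$ by means of circular and flat fronts; the calculations are placed in Appendices~\ref{app:disc} and \ref{app:flat}. The law \eqref{eq:law} is justified in Section~\ref{sec:red}, and its traveling waves are studied in Section~\ref{sec:ode}. The main theorems are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:concl} discusses their scope.

\section{Model}\label{sec:model}

The tissue occupies a planar domain $\Omega$ with boundary $\Gamma$, outward unit normal $\bn$ and curvature $\kappa$, positive where $\Omega$ is convex. In the model of \cite{ABC,BRRS} the polarity $\bp$ and the velocity $\bv$ produce the stress $\mu(\nabla\bv+\nabla\bv^T)-\zeta\,\bp\otimes\bp$ and the force density $-\xi\bv+\zeta_i\bp$. Here $\mu>0$ is the viscosity, $\zeta<0$ the contractility, $\xi>0$ the friction and $\zeta_i>0$ the traction coefficient. The edge has surface tension $\gamma>0$. We take the decay length $L_c$ of the polarity as the unit of length, and choose the units of stress and time so that $\zeta=-1$ and $2\mu=1$. With $k=\sqrt\xi$ and $E(\bv)=\frac12(\nabla\bv+\nabla\bv^T)$ the equations are
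\begin{align}
&\Delta\bp=\bp,\qquad \dv\bigl(E(\bv)+\bp\otimes\bp\bigr)-k^2\bv+\zeta_i\bp=0&&\text{in }\Omega,\label{eq:bulk}\\
&\bp=\bn,\qquad\ \ \bigl(E(\bv)+\bp\otimes\bp\bigr)\bn=-\gamma\kappa\bn&&\text{on }\Gamma.\label{eq:bc}
\end{align}
We consider bounded solutions. The boundary moves with the normal velocity $V=\bv\cdot\bn$. The parameters are $\varpi=(k,\zeta_i,\gamma)$.

We do not assume that $\Gamma$ is a graph. We parametrize it by arclength, $\bX(s)=(x(s),y(s))$, and write
\[
\bX'=(\cos\theta,-\sin\theta),\qquad \bn=(\sin\theta,\cos\theta),\qquad\kappa=\theta'.
\]
The domain $\Omega+ct\,\be_y$ is a \emph{traveling wave} with speed $c$ if and only if
\begin{equation}\label{eq:tw}
V=c\cos\theta\quad\text{on }\Gamma.
\end{equation}
We call $\Omega$ a \emph{finger domain} if $\Gamma$ is an embedded curve with $\bX(0)=0$, the function $\theta$ is odd, $0<\theta(s)<\pi$ for $s>0$, and
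\[
\theta(s)\to\pi/2,\qquad x(s)\to x_\infty\in(0,\infty)\qquad\text{as }s\to+\infty.
\]
A \emph{finger} is a finger domain that satisfies \eqref{eq:tw} with $c>0$. Its width is $2x_\infty$.

For a positive weight $W$ and a function $f$ on a subset of the line or the plane we set
\[
\|f\|_{j,W}=\sup_X\,W(X)\,\|f\|_{C^{j,1/2}(B_1(X))},\qquad \|f\|_j=\|f\|_{j,1}.
\]
Here $X$ runs over the domain of $f$, and the unit balls are intersected with it. Constants in $\lesssim$ and $O(\cdot)$ do not depend on the small parameter under consideration. The letter $c_0$ denotes a positive constant that may decrease from line to line.

\section{Circular and flat fronts}\label{sec:flat}

The normal velocity of a disc of radius $1/\kappa$ has an asymptotic expansion
\begin{equation}\label{eq:disc}
V=a_0+a_1\kappa+a_2\kappa^2+a_3\kappa^3+O(\kappa^4),\qquad\kappa\to0,
\end{equation}
with coefficients depending on $\varpi$. In particular $a_0$ is the speed of the flat front. The surface $a_0=0$ is the wetting transition \cite{PG} of a large monolayer, which separates spreading from retraction.

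\begin{lemma}\label{lem:point}
The coefficients $a_0,a_1,a_2$ vanish simultaneously at
\[
\varpi_*=\bigl(2,\ \tfrac32,\ \tfrac1{16}\bigr),
\]
and $\varpi\mapsto(a_0,a_1,a_2)$ is a diffeomorphism near $\varpi_*$.
\end{lemma}

\begin{proof}
The calculation in Appendix~\ref{app:disc} gives
\begin{equation}\label{eq:coef}
\begin{gathered}
ka_0=\frac{\zeta_i}{k+1}-\frac k{k+2},\qquad ka_1-\frac{a_0}2=\frac1{(k+2)^2}-\gamma,\\
ka_2-\frac{a_1}2+\frac{3(k+1)}{8k}\,a_0=\frac{3(k-2)(k^2+2k+2)}{8k(k+2)^3}.
\end{gathered}
\end{equation}
The left-hand sides are obtained from $(a_0,a_1,a_2)$ by an invertible triangular matrix. The right-hand sides vanish at $\varpi_*$, and their Jacobian with respect to $(\zeta_i,\gamma,k)$ is triangular with nonzero diagonal.
\end{proof}

From now on $\varpi$ is close to $\varpi_*$, and we use $(a_0,a_1,a_2)$ as the parameters.

Let $\Lambda(q)$ be the growth rate of the perturbation $\cos qx$ of the flat front. By \cite[Lemma 1]{BRRS}, the normal velocity of the front $y=\ve\cos qx$ is $a_0+\ve\Lambda(q)\cos qx+o(\ve)$. We will see in Section~\ref{sec:red} that $\Lambda(q)=a_1q^2+O(q^4)$. Thus the flat front is unstable to long waves if $a_1>0$ and stable to them if $a_1<0$. Write $\Lambda_*$ for the growth rate at $\varpi_*$.

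\begin{lemma}\label{lem:disp}
We have $\Lambda_*(q)<0$ for all real $q\ne0$, and
\[
\Lambda_*(q)=-dq^4+O(q^6),\qquad d=\tfrac{17}{896}\bigl(8\sqrt2-11\bigr)>0.
\]
The even function $J(q)=-dq^4/\Lambda_*(q)$ is holomorphic in a strip around the real axis, where $|J(q)|$ is bounded above and below by positive multiples of $(1+|q|)^3$.
\end{lemma}

The proof is given in Appendix~\ref{app:flat}. Let $\cJ$ be the Fourier multiplier in the variable $s$ with symbol $J$. By Cauchy's estimates $J$ is a symbol of order three, and the kernel of $\cJ$ decays exponentially away from the origin. The standard H\"older estimates for multipliers therefore give
\begin{equation}\label{eq:J}
\|\cJ f\|_{0,\varrho}\lesssim\|f\|_{3,\varrho},\qquad\|\cJ f-f\|_{0,\varrho}\lesssim\|f''\|_{1,\varrho}
\end{equation}
for all weights $\varrho(s)$ with $|(\log\varrho)'|$ sufficiently small. The second bound holds because $(J-1)/q^2$ is a symbol of order one. The symbol $1/J$ has an integrable kernel, so $\cJ$ is injective on functions with $\|f\|_3<\infty$.

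\section{Normal velocity of slowly varying fronts}\label{sec:red}

We use the coordinates $(s,z)\mapsto\bX(s)+z\bn(s)$ near $\Gamma$, with $z<0$ in $\Omega$. We say that $\Gamma$ has a \emph{collar of width} $\ell$ if they define a diffeomorphism of $\Gamma\times(-\ell,\ell)$ onto the $\ell$-neighborhood of $\Gamma$. The first lemma provides estimates that do not depend on the size of the domain.

\begin{lemma}\label{lem:lin}
There is $\sigma_0\in(0,1)$ with the following property. Let $\|\kappa\|_2\le1$, let $\Gamma$ have a collar of width $1/2$, and let $|\nabla\log W|\le\sigma_0$. Then the problems
\[
\Delta\bp-\bp=\mathbf f,\quad\bp|_\Gamma=\bg\qquad\text{and}\qquad\dv E(\bv)-k^2\bv=\mathbf f,\quad E(\bv)\bn|_\Gamma=\bg
\]
have solutions satisfying
\[
\|\bp\|_{3,W}\lesssim\|\mathbf f\|_{1,W}+\|\bg\|_{3,W},\qquad\|\bv\|_{3,W}\lesssim\|\mathbf f\|_{1,W}+\|\bg\|_{2,W},
\]
whenever the right-hand sides are finite. The constants do not depend on $\Omega$ or $W$. The solutions are unique among functions of growth $O(e^{\sigma_0|X|})$.
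\end{lemma}

\begin{proof}
The domain is covered, with bounded overlap, by uniformly Lipschitz pieces of unit size. Adding Korn's inequalities on these pieces, we see that the form $\int E(\bv):E(\boldsymbol\varphi)+k^2\bv\cdot\boldsymbol\varphi$ is coercive on $H^1(\Omega)$, uniformly in $\Omega$. For small $\sigma_0$ it remains coercive after conjugation with $e^{\pm2\sigma_0|X-X_0|}$, for any $X_0$. This gives uniqueness. It also shows that data supported in $B_1(X_1)$ produce a solution whose $H^1$ norm on $B_2(X_0)$ is $O(e^{-2\sigma_0|X_0-X_1|})$ times the norm of the data. We sum over a partition of unity and apply the local Schauder estimates of \cite{ADN}. The Dirichlet problem is treated in the same way after subtracting an extension of $\bg$.
\end{proof}

Solving first for $\bp$ and then for $\bv$, we find that \eqref{eq:bulk}--\eqref{eq:bc} has a unique bounded solution $\bu=(\bp,\bv)$, and $\|\bu\|_3\lesssim1$. Suppose that a pair $\tilde\bu$ with $\|\tilde\bu\|_3\lesssim1$ satisfies \eqref{eq:bulk}--\eqref{eq:bc} up to residuals of size $\eta$, measured in the weighted norms of the data in Lemma~\ref{lem:lin}. Since $\bp\otimes\bp-\tilde\bp\otimes\tilde\bp=(\bp-\tilde\bp)\otimes\bp+\tilde\bp\otimes(\bp-\tilde\bp)$, the lemma gives
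\begin{equation}\label{eq:stab}
\|\bu-\tilde\bu\|_{3,W}\lesssim\eta.
\end{equation}

Fix $M\ge1$ and $\sigma>0$, and put $\omega(s)=e^{\sigma\ve|s|}$. A domain bounded by one curve, parametrized by $s\in\R$, is called \emph{$(\ve,M)$-admissible} if $\Gamma$ has a collar of width $\ell=1/(2M\ve)$ and
\begin{equation}\label{eq:adm}
\|\kappa\|_0\le M\ve,\qquad\|\kappa'\|_0\le M\ve^2,\qquad\|\kappa''\|_0\le M\ve^3.
\end{equation}
The angle $\theta$ need not be small. We set $\nu=-a_3(\varpi_*)/d$. The value of this real number will play no role.

\begin{theorem}\label{th:red}
Let $\ve$ be sufficiently small, $|\varpi-\varpi_*|\le M\ve$ and $|c|\le M\ve^3$. Let $\Omega$ be $(\ve,M)$-admissible. Given a constant $V_\infty$, define $\cR$ by
\begin{equation}\label{eq:red}
\cJ\bigl(V-V_\infty-c\cos\theta\bigr)=d\kappa''+a_1\kappa+a_2\kappa^2-d\nu\kappa^3-c\cos\theta+\cR.
\end{equation}
\begin{itemize}
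\item[(i)] If $V_\infty=a_0$, then $\|\cR\|_0\lesssim\ve^4$.
\item[(ii)] Let $\Omega$ be a finger domain for which \eqref{eq:adm} holds with the norms $\|\cdot\|_{0,\omega}$, and let $V_\infty$ be the normal velocity of the strip $\{|x|<x_\infty\}$. Then $|V_\infty-a_0|\le e^{-c_0/\ve}$ and $\|\cR\|_{0,\omega}\lesssim\ve^4$.
\end{itemize}
The constants depend only on $M$ and $\sigma$.
\end{theorem}

\begin{proof}
In case (i) we put $\omega=1$.

\emph{Step 1. Expansion in the curvature.} Write $\bu$ in the frame $(\bX',\bn)$ as a function of $(s,z)$. Then \eqref{eq:bulk}--\eqref{eq:bc} becomes a problem in $z<0$ whose coefficients are polynomials in $\kappa$, $\kappa'$, $z$ and $(1+\kappa z)^{-1}$. We expand it formally in powers of $(\kappa,\kappa')$. The term $\bu_0(z)$ of degree zero is the flat front solution, which is $O(e^z)$. The term $\bu_j$ of degree $j=1,2,3$ solves the flat problem linearized at $\bu_0$, with data formed from $\kappa$, $\kappa'$, powers of $z$ and $\bu_0,\dots,\bu_{j-1}$. This linear problem is triangular, so Lemma~\ref{lem:lin} applies to it in the half-plane. Hence $\bu_j=\bu_j[\kappa,\dots,\kappa]$, where $\bu_j[\,\cdot\,]$ is a symmetric $j$-linear map, and
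\begin{equation}\label{eq:multi}
\bigl\|\bu_j[\kappa_1,\dots,\kappa_j]\bigr\|_{3,\ \varrho_1\cdots\varrho_j\,e^{\sigma_1|z|}}\lesssim\prod_{i=1}^j\|\kappa_i\|_{2,\varrho_i}.
\end{equation}
Here $\sigma_1>0$ is small and fixed, and $\varrho_i(s)$ are any weights with $|(\log\varrho_i)'|\le\sigma_1$. The powers of $z$ are absorbed by starting from the decay rate $2\sigma_1$ and lowering it slightly at each step. The same estimates show that these maps are Lipschitz in $\varpi$.

Let $Q_j[\kappa_1,\dots,\kappa_j]$ be the normal velocity component of $\bu_j[\kappa_1,\dots,\kappa_j]$ at $z=0$. By uniqueness, $Q_j$ commutes with translations in $s$ and with the reflection $s\mapsto-s$. The operator $Q_1$ is a Fourier multiplier, because it is defined by problems with coefficients independent of $s$.

\emph{Step 2. An approximate solution.} Take a smooth $\chi$ equal to $1$ on $[-\frac14,\infty)$ and to $0$ on $(-\infty,-\frac12]$, and define on $\Omega$
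\[
\bU=\chi(z/\ell)\,(\bu_0+\bu_1+\bu_2+\bu_3).
\]
The residual of $\bU$ has two parts. The first is $\chi$ times the residual of the sum. It consists of terms of degree at least four in the curvature. Since $|\kappa z|\le\frac12$ in the collar, \eqref{eq:multi} shows that it is $O(\ve^4/\omega(s))$ in the norms of Lemma~\ref{lem:lin}. The second part consists of the \emph{cut-off terms}, which contain $\chi'$, $\chi''$ or $\chi-\chi^2$. They are supported where $|z|\ge\ell/4$, so they are $O(e^{-c_0/\ve})$. In case (i), \eqref{eq:stab} now gives
\begin{equation}\label{eq:exp}
\bigl\|V-V_\infty-Q_1[\kappa]-Q_2[\kappa,\kappa]-Q_3[\kappa,\kappa,\kappa]\bigr\|_{3,\omega}\lesssim\ve^4.
\end{equation}

This argument used only the collar and the bound $\|\kappa\|_2\lesssim\ve$. It therefore applies to a disc of radius $1/\ve$ and to the front $y=\ve\cos qx$. Comparing with Section~\ref{sec:flat}, we obtain
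\begin{equation}\label{eq:ident}
Q_j[1,\dots,1]=a_j,\qquad Q_1[e^{iqs}]=q^{-2}\Lambda(q)\,e^{iqs}.
\end{equation}
The symbol of $Q_1$ is smooth and even, so $\Lambda(q)=a_1q^2+O(q^4)$.

\emph{Step 3. Proof of \eqref{eq:exp} in case (ii).} The difficulty is that the cut-off terms do not decay along the sides of the finger. Integrating the bound on $\kappa$, we find for $s\ge0$
\[
\theta(s)-\tfrac\pi2=O(1/\omega),\qquad x(s)-x_\infty=O\bigl(1/(\ve\omega)\bigr),\qquad y(s)=-s+O(1/\ve).
\]
Also $x_\infty\ge\ell$, because of the collar. We use the weight $W=e^{-\sigma\ve y}$, which is comparable to $\omega(s)$ in the collar.

Apply Step 2 to the strip $\{|x|<x_\infty\}$. It gives an approximate solution $\bU^\infty(x)$, and the exact solution is $\bU^\infty(x)+\bg(x)$ with $\bg=O(e^{-c_0/\ve})$. This bound holds in $C^5$, since $\bg$ solves ordinary differential equations. The difference $V_\infty-a_0$ is the normal velocity component of $\bg$ at $x=\pm x_\infty$, which proves the first claim in (ii). Extend $\bU^\infty$ and $\bg$ to $x\in\R$, keeping their $C^5$ bounds, and take $\bU+\bg(x)$ as an approximate solution in $\Omega$.

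Its residual is the first part from Step 2 plus an expression $\mathcal E$. Every term of $\mathcal E$ is a cut-off term or contains $\bg$ or one of its derivatives as a factor. Hence $\mathcal E=O(e^{-c_0/\ve})$. In the region $y\ge-M'/\ve$ this suffices, because $W$ is bounded there. We choose the constant $M'$ so large that for $y\le-M'/\ve$ the two sides of $\Gamma$ stay within $\ell/8$ of the lines $x=\pm x_\infty$.

Let $\mathcal E^\infty(x)$ be the expression $\mathcal E$ formed for the strip. Its interior part vanishes for $|x|\le x_\infty$, its boundary part vanishes at $x=\pm x_\infty$, and both are $O(e^{-c_0/\ve})$ in $C^3$. Consider the region $y\le-M'/\ve$. Outside the collar we have $\mathcal E=\mathcal E^\infty=0$. In the collar of the right side, the quantities
\[
z-(x-x_\infty),\qquad\bn-\be_x,\qquad\kappa,\qquad\bu_1,\ \bu_2,\ \bu_3
\]
are $O(1/(\ve W))$, together with all their derivatives that occur, and $\mathcal E$ turns into $\mathcal E^\infty$ when they are set to zero. By the mean value theorem, $\mathcal E-\mathcal E^\infty=O(e^{-c_0/\ve}/W)$. The points of $\Gamma$, and the points of $\Omega$ outside the strip, lie within $O(1/(\ve W))$ of the boundary of the strip. So $\mathcal E^\infty=O(e^{-c_0/\ve}/W)$ at these points as well. The left side is symmetric.

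Thus the whole residual is $O(\ve^4/W)$, and \eqref{eq:stab} applies. On $\Gamma$, the normal velocity component of $\bg(x(s))$ is $V_\infty-a_0+O(e^{-c_0/\ve}/\omega)$. This proves \eqref{eq:exp}.

\emph{Step 4. Localization.} Let $T$ be a symmetric $j$-linear map, $j\le3$, that commutes with translations and the reflection and satisfies
\[
\|T[\kappa_1,\dots,\kappa_j]\|_{0,\varrho_1\cdots\varrho_j}\le\|T\|\prod\|\kappa_i\|_{2,\varrho_i}
\]
for the weights in \eqref{eq:multi}. Then $T_0=T[1,\dots,1]$ is a constant. We claim that
\begin{equation}\label{eq:freeze}
\bigl\|T[\kappa,\dots,\kappa]-T_0\kappa^j\bigr\|_{0,\omega}\lesssim\|T\|\,\ve^{j+2}.
\end{equation}
Fix $s_0$, put $\varrho=e^{-\sigma_1|s-s_0|}$, and write $\kappa=\kappa(s_0)+\kappa'(s_0)(s-s_0)+\kappa^\sharp$. By \eqref{eq:adm}, the three terms have norms $\|\cdot\|_{2,\varrho}$ of order $\ve/\omega(s_0)$, $\ve^2/\omega(s_0)$ and $\ve^3/\omega(s_0)$. The function $T[s-s_0,1,\dots,1]$ is affine with slope $T_0$ by translation invariance, and it is odd about $s_0$ by reflection invariance. So it equals $T_0(s-s_0)$. Consequently both $T[\kappa,\dots,\kappa]$ and $T_0\kappa^j$ are equal to
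\[
T_0\kappa(s_0)^j+jT_0\kappa(s_0)^{j-1}\kappa'(s_0)(s-s_0)+O\bigl(\|T\|\ve^{j+2}/\omega(s_0)\bigr)
\]
in $C^{0,1/2}(s_0-1,s_0+1)$. This proves \eqref{eq:freeze}.

Now apply $\cJ$ to \eqref{eq:exp}. Let $Q_1^*$ be the operator $Q_1$ at $\varpi_*$. By \eqref{eq:ident} and the definition of $J$, we have $\cJ Q_1^*[\kappa]=d\kappa''$ exactly. We use \eqref{eq:freeze} for $\cJ(Q_1-Q_1^*)$, whose norm is $O(\ve)$, and for $\cJ Q_2$ and $\cJ Q_3$. Up to $O(\ve^4/\omega)$, these three maps give $a_1\kappa$, $a_2\kappa^2$ and $a_3\kappa^3$, and $a_3=-d\nu+O(\ve)$. Finally, $c(\cJ\cos\theta-\cos\theta)=O(\ve^5/\omega)$ by \eqref{eq:J}.
\end{proof}

\begin{remark}\label{rem:cont}
Fix $\ve$ and $M$. Suppose that admissible domains and their parametrized boundaries converge locally in $C^2$, and that $\varpi$, $c$ and $V_\infty$ converge. Then $\cR$ converges locally uniformly. Indeed, the fields are bounded in $\|\cdot\|_3$, and every local limit solves the limit problem, whose bounded solution is unique. So $\cR$ converges in the sense of distributions, and it is bounded in $\|\cdot\|_0$.
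\end{remark}

\section{Traveling waves of the geometric law}\label{sec:ode}

We put
\begin{equation}\label{eq:scale}
a_2=d\ve,\qquad a_1=d\ve^2A,\qquad c=d\ve^3C,\qquad\theta(s)=\Theta(S),\quad S=\ve s.
\end{equation}
If $V_\infty$ and $\cR$ are neglected, \eqref{eq:tw} and \eqref{eq:red} lead to
\begin{equation}\label{eq:ode}
\Theta'''+A\Theta'+\Theta'^2-\nu\Theta'^3=C\cos\Theta,\qquad C>0.
\end{equation}
This equation is invariant under $\Theta(S)\mapsto-\Theta(-S)$. With $K=\Theta'$, the function
\[
H=\tfrac12K'^2+\tfrac A2K^2+\tfrac13K^3-\tfrac\nu4K^4-CK\cos\Theta
\]
satisfies
\begin{equation}\label{eq:H}
H'=CK^2\sin\Theta,\qquad\text{and}\qquad H<0\ \text{ implies }\ K\ne0.
\end{equation}

\begin{lemma}\label{lem:h}
For all $A\in\R$ and $C>0$, equation \eqref{eq:ode} has a unique solution $\Theta_{A,C}$ on $[0,\infty)$ with $\Theta(0)=0$, $\Theta'>0$ and $(\Theta,\Theta',\Theta'')\to(\frac\pi2,0,0)$ as $S\to\infty$. The function
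\[
h(A,C)=\Theta_{A,C}''(0)
\]
is real analytic.
\end{lemma}

\begin{proof}
The characteristic polynomial at $\Theta=\pi/2$ is $\lambda^3+A\lambda+C$. It has a negative root $-\lambda_0$. The other two roots have sum $\lambda_0$ and product $C/\lambda_0$, so their real parts are positive. Hence the stable manifold is one-dimensional and depends analytically on $(A,C)$.

Follow its branch with $K>0$ backward in $S$. While $\Theta>0$, the function $H$ is negative and decreases in this direction. So $K$ stays positive, and it is bounded away from zero when $\Theta$ is away from $\pi/2$. As a function of $\Theta$, the quantity $K^2$ solves
\[
\frac{d^2K^2}{d\Theta^2}=2\Bigl(\frac{C\cos\Theta}K-A-K+\nu K^2\Bigr),
\]
whose right-hand side then grows at most linearly in $K^2$. The branch therefore reaches $\Theta=0$, and does so transversally.
\end{proof}

The odd extension of $\Theta_{A,C}$ solves \eqref{eq:ode} on $\R$ exactly when $h(A,C)=0$. This is the solvability condition for a finger. To study it, let $A=0$ and introduce
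\[
C=\delta^3,\qquad\Theta=-\tfrac\pi2+\delta u,\qquad\Theta'=\delta^2w,\qquad\tau=\delta S.
\]
With a dot for $d/d\tau$, equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:inner}
\dot u=w,\qquad\ddot w=F(u)-w^2+\nu\delta^2w^3,\qquad F(u)=\delta^{-1}\sin\delta u.
\end{equation}
We allow $\delta=0$, with $F(u)=u$. The value $\Theta=0$ corresponds to $u_\delta=\pi/(2\delta)$. In these variables $H$ is a positive multiple of
\[
\mathcal H=\tfrac12\dot w^2+\tfrac13w^3-\tfrac14\nu\delta^2w^4-Fw,\qquad\text{and}\qquad\dot{\mathcal H}=-F'(u)w^2.
\]
On an arc where $w\neq0$, the function $Z=w^2$ of the variable $u$ satisfies
\begin{equation}\label{eq:Z}
Z'=2\dot w,\qquad Z''=2\,({\rm sign}\,w)\,\frac{F-Z}{\sqrt Z}+2\nu\delta^2Z.
\end{equation}

\begin{lemma}\label{lem:osc}
The function $h(0,C)$ changes sign infinitely many times as $C\to0$.
\end{lemma}

\begin{proof}
The solution $-\Theta_{0,C}(-S)$ is the branch $w>0$ of the unstable manifold of the origin in \eqref{eq:inner}. This branch depends continuously on $\delta\ge0$. On it, put $D=Z-F$. Then $(D,D')\to(0,-1)$ as $u\to0$, and
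\begin{equation}\label{eq:D}
D''+\frac{2D}{\sqrt{F+D}}=\delta^2\bigl((1+2\nu)F+2\nu D\bigr),\qquad h(0,\delta^3)=-\tfrac12\delta^3D'(u_\delta).
\end{equation}
We show that $D$ oscillates and that the oscillation survives up to $u_\delta$. Define
\[
\Phi(F,D)=\int_0^D\frac{2t\,dt}{\sqrt{F+t}},\qquad G=\tfrac12D'^2+\Phi(F,D).
\]
Then $\Phi\ge0$ and $\Phi_F\le0$. If $|D|\le F/4$, then $\Phi\ge D^2/\sqrt{5F/4}$ and $|\Phi_F|\le2\Phi/(3F)$. Since $\Phi$ increases with $|D|$, it follows that
\begin{equation}\label{eq:Dbound}
F\ge19,\ \ G\le1\qquad\Longrightarrow\qquad|D|\le F/4,\quad|D|\le2F^{1/4}\sqrt G.
\end{equation}

Let first $\delta=0$. The inequality $\mathcal H<0$ gives $0<Z<3u$, and the branch exists for all $u>0$. We have $G'=\Phi_F\le0$, so $G\le G(0+)=\frac12$. Also $G>0$, because $D\equiv0$ solves \eqref{eq:D} and our solution is not this one. The coefficient $2/\sqrt Z$ in \eqref{eq:D} exceeds $2/\sqrt{3u}$. By Sturm's comparison theorem $D$ has infinitely many zeros, all simple. Put $m=20\,G(20)>0$.

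Now let $\delta>0$ be small. By continuity $G>0$ on $(0,20]$. We claim that
\begin{equation}\label{eq:boot}
\frac m{4F}\le G\le1\qquad\text{on }[20,u_\delta].
\end{equation}
Both inequalities are strict at $u=20$. The modified energy $\tilde G=G-\delta^2\bigl((1+2\nu)FD+\nu D^2\bigr)$ satisfies
\[
\tilde G'=F'\bigl(\Phi_F-\delta^2(1+2\nu)D\bigr).
\]
As long as \eqref{eq:boot} holds, \eqref{eq:Dbound} and $F\le1/\delta$ give
\[
\delta^2F|D|\lesssim\delta^2F^{5/4}\sqrt G\lesssim\delta^2F^{7/4}G\le\delta^{1/4}G.
\]
Hence $\tilde G=(1+O(\delta^{1/4}))G$ and
\[
-\frac{F'}F\,\tilde G\le\tilde G'\le O(\delta^{1/4})\,\frac{F'}F\,\tilde G.
\]
Integration yields $FG\ge m-o(1)$ and $G\le(\frac12+o(1))\,\delta^{-O(\delta^{1/4})}=\frac12+o(1)$ as $\delta\to0$. These bounds improve on \eqref{eq:boot}, and the claim follows.

Thus $(D,D')\ne(0,0)$ on $(0,u_\delta]$ for all small $\delta$. We can write $(D,D')=-\rho\,(\sin\phi,\cos\phi)$ with $\rho>0$, $\phi(0+)=0$, and $\phi$ continuous in $(u,\delta)$. At a zero of $D$ we have $\phi'=1$, so $\phi$ crosses multiples of $\pi$ only upward. By the case $\delta=0$, the number of zeros of $D$ in $(0,u_\delta)$ tends to infinity as $\delta\to0$. So the continuous function $\delta\mapsto\phi(u_\delta)$ tends to infinity, and $D'(u_\delta)$ changes sign infinitely often.
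\end{proof}

The next lemma describes half a period of a long periodic wave, from a trough to a tip.

\begin{lemma}\label{lem:path}
Let $A=0$ and $N>0$. There is a continuous path $[0,1]\ni t\mapsto(m_t,C_t)\in(0,\infty)^2$ such that the solution of \eqref{eq:ode} with $C=C_t$, $\Theta(0)=\Theta''(0)=0$, $\Theta'(0)=-m_t$ has a first positive zero $L_t$, and
\begin{itemize}
\item[(a)] $\Theta'(L_t)>0$ and $-\pi<\min_{[0,L_t]}\Theta<-\pi/2$;
\item[(b)] $0<\int_0^S\cos\Theta<\int_0^{L_t}\cos\Theta$ for $0<S<L_t$;
\item[(c)] $\int_0^{L_t}|\sin\Theta|>2N\int_0^{L_t}\cos\Theta$;
\item[(d)] $\Theta''(L_t)$ has opposite signs at $t=0$ and $t=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We work with \eqref{eq:inner} for small $\delta>0$. The solution starts at $u=u_\delta$, descends to a neighborhood of the origin, and returns to $u=u_\delta$.

\emph{Step 1. The descent.} For $0<j\le1$ consider \eqref{eq:Z} with $w<0$ on $(0,u_\delta)$, with $Z(0)=j^2$ and $Z'(u_\delta)=0$. Since $F''=-\delta^2F$ and $F\le1/\delta$, the functions $(1-\delta)F$ and $(1+\delta)F+j^2$ are a lower and an upper solution for small $\delta$. Between them the right-hand side of \eqref{eq:Z} is bounded and increasing in $Z$. So there is a unique solution with
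\begin{equation}\label{eq:desc}
(1-\delta)F\le Z\le(1+\delta)F+j^2,
\end{equation}
and it depends continuously on $(j,\delta)$. It defines a solution of \eqref{eq:ode} with $\Theta(0)=\Theta''(0)=0$ and $\Theta'(0)=-\delta^2\sqrt{Z(u_\delta)}$.

The upper bound in \eqref{eq:desc} gives $Z'(0)\le1+\delta$. On $[0,1]$ we have $Z-F\le\min(Z,j^2+\delta)$, hence $Z''\le2j+o(1)$ as $\delta\to0$. Together with $Z(1)\ge1-o(1)$, this gives $Z'(0)\ge1-j-j^2-o(1)$. We place $\tau=0$ at the end of the descent. There
\begin{equation}\label{eq:data}
u=0,\qquad w=-j,\qquad\tfrac12(1-j-j^2)-o(1)\le\dot w\le\tfrac12+o(1),
\end{equation}
and so $\mathcal H(0)\le\frac18-\frac13j^3+o(1)$.

\emph{Step 2. A bound while $\mathcal H\ge0$.} We claim that on every interval $[0,\tau_1]$ on which $\mathcal H\ge0$,
\begin{equation}\label{eq:mid}
|u|+|w|+|\dot w|\le M_0,\qquad\int_0^{\tau_1}w^2\,d\tau\le1,
\end{equation}
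with $M_0$ independent of $j$ and of small $\delta$. Suppose that $|u|\le M_1$ on the interval and that $\delta$ is small in terms of $M_1$. Then $F'\ge\frac12$, so $\int w^2\le2\mathcal H(0)\le1$. From $\mathcal H\le1$ we get $|\dot w|\lesssim1+w^2$. Hence $\int w^2(1+w^2)^{-1}|dw|\lesssim1$, and $w$ and $\dot w$ are bounded in terms of $M_1$. In particular $|\nu\delta^2w|\le1$.

By the Cauchy--Schwarz inequality, $u$ varies by at most $1$ on a unit interval. Let $\varphi\ge0$ be a translate of a fixed test function with integral $1$, supported in a unit subinterval of $[0,\tau_1]$. By \eqref{eq:inner},
\[
\Bigl|\int F(u)\varphi\Bigr|\le\int|w\ddot\varphi|+2\int w^2\varphi,
\]
and the right-hand side is bounded by an absolute constant. So $|u|\le M_2$ with an absolute constant $M_2\ge1$; this is also true if $\tau_1<1$. Taking $M_1=M_2+1$, we obtain \eqref{eq:mid} by continuity.

\emph{Step 3. Three types of solutions.} If $\mathcal H\ge0$ for all $\tau\ge0$, then \eqref{eq:mid} and LaSalle's principle show that the solution tends to the origin. We call this type $0$. Otherwise $\mathcal H$ becomes negative after some time $\tau_0\ge0$, and $w$ then keeps its sign as long as $|u|<u_\delta$. We speak of type $+$ or type $-$ according to this sign. The types $\pm$ are open conditions on $(j,\delta)$.

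For $j=1$ we have $\mathcal H(0)<0$, so the type is $-$. For $\delta=0$, system \eqref{eq:inner} has the solution $u=\tau^2/4$, $w=\tau/2$, with $\mathcal H=\frac18-\frac1{12}\tau^3$. By \eqref{eq:data} and continuous dependence up to $\tau=2$, the type is $+$ for a small fixed $j=j_0$ and all small $\delta$.

Consider a solution of type $+$ for $\tau>\tau_0$. As long as $|\nu|\delta^2w\le\frac13$, the inequality $\mathcal H<0$ gives
\begin{equation}\label{eq:asc}
w^2<4F\le4/\delta,\qquad Fw\ge-\mathcal H.
\end{equation}
The first bound shows that the proviso is never violated. The second keeps $w$ away from zero. So $u$ is positive and increasing, and it reaches $u_\delta$ transversally at a finite time $T=T(j,\delta)$. Since $w(0)<0$, the function $u$ takes negative values, and $u\ge-M_0>-u_\delta$. This proves (a).

Next, $\int\cos\Theta\,dS=\int F\,d\tau$. The integrand is positive during the descent and for $\tau>\tau_0$. By \eqref{eq:desc} and \eqref{eq:asc}, these two arcs contribute at least
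\[
\int_0^{u_\delta}\frac{F\,du}{\sqrt{2F+1}}\qquad\text{and}\qquad\frac12\int_{M_0}^{u_\delta}\sqrt F\,du,
\]
and both tend to infinity as $\delta\to0$. On any interval, \eqref{eq:inner} gives
\begin{equation}\label{eq:width}
\int F\,d\tau=[\dot w]+\int(w^2-\nu\delta^2w^3)\,d\tau.
\end{equation}
On subintervals of $[0,\tau_0]$ this is $O(1)$ by \eqref{eq:mid}. So (b) holds for all solutions of type $+$ when $\delta$ is small.

\emph{Step 4. The path.} By Lemma~\ref{lem:osc} we can fix small $\delta_1<\delta_2$ with $h(0,\delta_1^3)\,h(0,\delta_2^3)<0$. Let $\mathcal P=[j_0,1]\times[\delta_1,\delta_2]$; constants may now depend on $\mathcal P$. For $\tau>\tau_0$, the bounds \eqref{eq:asc} show that $\int w^2d\tau=\int w\,du$ is bounded, and hence so are $\mathcal H$ and $\dot w$. By \eqref{eq:width}, $\int\cos\Theta\,dS$ is then bounded uniformly over the points of type $+$ in $\mathcal P$. For the same reason, the time during which $|\sin\Theta|=F'<\frac12$ is bounded, because $F$ is large there. Therefore (c) holds whenever $T$ is large enough.

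Fix $\delta=\delta_i$ and let $j_n$ be of type $+$ with $T\to\infty$. A limit point of $j_n$ must be of type $0$. So these solutions pass arbitrarily close to the origin, which is a hyperbolic equilibrium. Along a subsequence, the points at which they then leave a small neighborhood of the origin converge to a point of the unstable manifold. At this point $\mathcal H<0$, so $w>0$ there, since the solutions are not of type $-$. By continuous dependence, the value of $\Theta''$ at the time $T$ tends to $-h(0,\delta_i^3)$. Hence for large $T$ this value has opposite signs on the sides $\delta=\delta_1$ and $\delta=\delta_2$ of $\mathcal P$.

Extend $1/T$ by zero to the points of types $0$ and $-$. The resulting function is continuous on $\mathcal P$, positive on the side $j=j_0$, and zero on the side $j=1$. For large $T_0$, its level set $\{T=T_0\}$ separates these two sides. It therefore contains a continuum joining the other two. The relatively open set $\{T_0/2<T<\infty\}$ then contains a path from $\delta=\delta_1$ to $\delta=\delta_2$. This path has the properties (a)--(d).
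\end{proof}

\section{Existence and selection of fingers}\label{sec:main}

We return to the free boundary problem \eqref{eq:bulk}--\eqref{eq:tw}. By Lemma~\ref{lem:point}, small values of $a_0$, $a_1$, $a_2$ determine the parameters $\varpi$.

\begin{theorem}\label{th:finger}
Let $A\in\R$, and let $h(A,\cdot)$ change sign at $C_0>0$. For every sufficiently small $\ve>0$ there is $a_0$ with $|a_0|\le e^{-c_0/\ve}$ such that the model with the parameters $(a_0,a_1,a_2)=(a_0,\,d\ve^2A,\,d\ve)$ has a finger. Its boundary is of class $C^{4,1/2}$ and approaches the lines $x=\pm x_\infty$ exponentially. As $\ve\to0$,
\[
\frac c{d\ve^3}\to C_0,\qquad\ve x_\infty\to\int_0^\infty\cos\Theta_{A,C_0}\,dS,\qquad\sup_{S\ge0}\bigl|\theta(S/\ve)-\Theta_{A,C_0}(S)\bigr|\to0.
\]
There are infinitely many such $C_0$ for $A=0$. For every $N$ there are at least $N$ of them if $|A|$ is sufficiently small, whatever the sign of $A$.
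\end{theorem}

\begin{proof}
The last two statements follow from Lemmas~\ref{lem:h} and \ref{lem:osc}. To prove the rest, choose an interval $I=[C_-,C_+]\subset(0,\infty)$ around $C_0$ that contains no other zero of $h(A,\cdot)$, and let $\iota$ be the sign of $h(A,C_-)$. Fix $\sigma>0$ smaller than the decay rate $\lambda_0$ of Lemma~\ref{lem:h} for all $C\in I$. Let $\mathcal X^j_\sigma$ be the space of functions on $[0,\infty)$ whose derivatives up to order $j$ are continuous and $O(e^{-\sigma S})$.

\emph{Step 1. The forced equation.} Consider
\begin{equation}\label{eq:forced}
\Theta'''+A\Theta'+\Theta'^2-\nu\Theta'^3=C\cos\Theta-r(S)
\end{equation}
with $\Theta(0)=0$ and $\Theta-\pi/2\in\mathcal X^3_\sigma$. The coefficients of the linearization at $\Theta_{A,C}$ converge exponentially. The limit operator has one characteristic root to the left of $-\sigma$ and two to the right. So the linearization maps $\mathcal X^3_\sigma$ onto $\mathcal X^0_\sigma$, with kernel spanned by $\Theta_{A,C}'$. Since $\Theta_{A,C}'(0)\neq0$, it is an isomorphism on the functions that vanish at $0$. By the implicit function theorem, for $C\in I$ and small $r\in\mathcal X^0_\sigma$ there is a unique solution $\Theta$ close to $\Theta_{A,C}$. The same holds with $\sigma/2$ in place of $\sigma$. Put $\tilde h(C,r)=\Theta''(0)$.

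Let
\[
\mathcal K=\bigl\{r:\ \|r(\ve|\cdot|)\|_{0,\omega}\le\ve^{1/2}\bigr\},\qquad\omega=e^{\sigma\ve|s|}.
\]
This set is convex, and compact in the topology of locally uniform convergence. On $\mathcal K$ this convergence implies convergence in $\mathcal X^0_{\sigma/2}$. So $\Theta-\pi/2\in\mathcal X^3_{\sigma/2}$ depends continuously on $(C,r)\in I\times\mathcal K$.

\emph{Step 2. The trial domain.} Fix $\psi\in C_c^\infty([0,\infty))$ with
\begin{equation}\label{eq:psi}
\psi(0)=\psi'(0)=0,\qquad\psi''(0)=1,
\end{equation}
and with small support and small $C^1$ norm. Define $\theta(s)=(\Theta-\tilde h\psi)(\ve s)$ for $s\ge0$ and extend it as an odd function. Since $\theta''(0)=0$, the extension is of class $C^{3,1/2}$. By \eqref{eq:forced}, the curvature $\kappa=\theta'$ satisfies \eqref{eq:adm} in the norms $\|\cdot\|_{0,\omega}$, with $M$ independent of $\ve$.

After rescaling by $\ve$, the curve with angle $\theta$ is uniformly $C^2$-close to the convex curve generated by the odd extension of $\Theta_{A,C}$. Hence it bounds a finger domain and, after increasing $M$, has a collar of width $1/(2M\ve)$. This domain and its half-width $x_\infty$ depend continuously on $(C,r)$.

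\emph{Step 3. The fixed point.} For $|a_0|\le\ve^4$, let $V_\infty$ and $\cR$ be given by Theorem~\ref{th:red}(ii) for this domain, with the parameters \eqref{eq:scale}. The function $\cR$ is even. Let $\pi_I$ be the nearest point projection onto $I$, and define
\[
(C,\ r,\ a_0)\longmapsto\Bigl(\pi_I\bigl(C+\iota\tilde h(C,r)\bigr),\ \ \frac{\cR(\cdot/\ve)}{d\ve^3},\ \ a_0-V_\infty\Bigr).
\]
We have $\|\cR/(d\ve^3)\|_{0,\omega}\lesssim\ve$ and $|a_0-V_\infty|\le e^{-c_0/\ve}$. So for small $\ve$ this map sends $I\times\mathcal K\times[-\ve^4,\ve^4]$ into itself. It is continuous by Remark~\ref{rem:cont}. By the Schauder--Tychonoff theorem it has a fixed point.

For small $\ve$ we have $\iota\tilde h>0$ at $C_-$ and $\iota\tilde h<0$ at $C_+$. Hence at the fixed point $C$ is interior to $I$ and $\tilde h=0$, so that $\theta(s)=\Theta(\ve s)$. Moreover $V_\infty=0$ and $\cR=d\ve^3r$. Equation \eqref{eq:forced} now says that the right-hand side of \eqref{eq:red} vanishes. Thus $\cJ(V-c\cos\theta)=0$, and \eqref{eq:tw} follows because $\cJ$ is injective.

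Finally, $V_\infty=0$ gives $|a_0|\le e^{-c_0/\ve}$. As $\ve\to0$ we have $r\to0$ in $\mathcal X^0_\sigma$. So $h(A,C)\to0$, $C\to C_0$ and $\Theta-\Theta_{A,C_0}\to0$ in $\mathcal X^3_\sigma$.
\end{proof}

\begin{remark}
One parameter has to be adjusted in Theorem~\ref{th:finger}. Far from the tip $V=c\cos\theta\to0$, so the strip of width $2x_\infty$ must be at rest. Note also that the free substrate carries no field, so disjoint translates of a finger do not interact. The same finger therefore solves the problem in every periodic channel wider than itself. Unlike in the Hele-Shaw cell, its width is not set by the channel.
\end{remark}

The next theorem shows that the solvability condition is also necessary.

\begin{theorem}\label{th:select}
Fix $M$, $A$ and $C>0$. Consider a sequence of $(\ve,M)$-admissible fingers with $\ve\to0$ and
\[
a_0=o(\ve^3),\qquad a_1=d\ve^2(A+o(1)),\qquad a_2=d\ve,\qquad c=d\ve^3(C+o(1)).
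\]
Then $h(A,C)=0$, and $\theta(S/\ve)\to\Theta_{A,C}(S)$ locally uniformly on $[0,\infty)$. If $|A|$ is small, the zeros of $h(A,\cdot)$ form a discrete subset of $(0,\infty)$.
\end{theorem}

\begin{proof}
By \eqref{eq:tw} and Theorem~\ref{th:red}(i), the functions $\theta(S/\ve)$ solve \eqref{eq:ode} up to a uniformly small error, and their first three derivatives are bounded. Every subsequential limit $\Theta$ is an odd solution of \eqref{eq:ode} with bounded derivatives, and $0\le\Theta\le\pi$ for $S\ge0$. By \eqref{eq:H} and LaSalle's principle, it tends to the only equilibrium in this range, $\Theta=\pi/2$, and $H$ increases to $0$. If $H$ vanished at some $S\ge0$, then $K$ would vanish from there on and $\Theta$ would be constant. This is impossible, since $\Theta(0)=0$. So $H<0$ and $K>0$ on $[0,\infty)$. Thus $\Theta=\Theta_{A,C}$, and $h(A,C)=\Theta''(0)=0$ because $\Theta$ is odd. For small $|A|$ the analytic function $h(A,\cdot)$ is not identically zero, by Lemma~\ref{lem:osc}.
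\end{proof}

We turn to periodic fronts, the class of solutions considered in \cite{BRRS}. Here no parameter needs to be adjusted.

\begin{theorem}\label{th:per}
For every $N>0$ there is $\ve_0>0$ with the following property. If
\[
a_2=d\ve,\quad0<\ve<\ve_0,\qquad|a_1|<\ve_0\ve^2,\qquad|a_0|<\ve_0\ve^3,
\]
then the model has a traveling wave with speed $c>|a_0|$ whose boundary is an embedded curve of class $C^{4,1/2}$, periodic in $x$ with some period $\Pi$, and
\[
\max_\Gamma y-\min_\Gamma y>N\Pi.
\]
The boundary has one tip and one trough per period and is not a graph over the $x$-axis. The fields $\bp$ and $\bv$ are $\Pi$-periodic and decay exponentially as $y\to-\infty$.
\end{theorem}

\begin{proof}
Take the path of Lemma~\ref{lem:path} and fix $L_*>\max_tL_t$. For $r\in C([0,L_*])$ with $|r|\le\rho_0$, solve \eqref{eq:forced} with $A=0$, $C=C_t$, $\Theta(0)=\Theta''(0)=0$ and $\Theta'(0)=-m_t$. If $\rho_0$ is small, the solution has a first positive zero $L<L_*$, which depends continuously on $(t,r)$, and properties (a)--(d) persist. Put $\tilde h(t,r)=\Theta''(L)$.

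Take $\psi$ as in \eqref{eq:psi}, with support and $C^1$ norm so small that the function $\Theta(S)-\tilde h\,\psi(L-S)$ is still negative on $(0,L)$ and satisfies (a)--(c). This function and its second derivative vanish at $S=0$ and $S=L$. Extend it to be odd about both points, and set $S=\ve s$ to obtain a periodic angle $\theta(s)$.

On $(0,L/\ve)$ the coordinate $y(s)$ is strictly increasing. By (b), this arc lies strictly between the vertical lines through its endpoints. The whole curve is obtained by reflections in these lines, so it is embedded, with period $\Pi=2(x(L/\ve)-x(0))$. After rescaling by $\ve$, these curves stay in a $C^2$-compact family of embedded curves. Let $r$ belong to the compact convex set
\[
\mathcal K=\{r\in C([0,L_*]):\ \|r(\ve\,\cdot)\|_0\le\rho_0\}.
\]
Then the domain below the curve is $(\ve,M)$-admissible, with $M$ independent of $\ve$ and $\ve_0$.

Let $\cR$ be given by Theorem~\ref{th:red}(i) with $c=d\ve^3C_t$, and let $\iota$ be the sign of $\tilde h(0,0)$. Consider the map
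\[
(t,\ r)\longmapsto\Bigl(\pi_{[0,1]}\bigl(t+\iota\tilde h(t,r)\bigr),\ \ \frac{(\cR+a_0+a_1\kappa)(\cdot/\ve)}{d\ve^3}\Big|_{[0,L_*]}\Bigr).
\]
As a function of $s$, the second component is $O(\ve_0)$ in $\|\cdot\|_0$. For small $\ve_0$ we thus have a map of $[0,1]\times\mathcal K$ into itself, continuous by Remark~\ref{rem:cont}. It has a fixed point by Schauder's theorem, and there $\tilde h=0$ by (d). Then \eqref{eq:forced} and \eqref{eq:red} give $\cJ(V-c\cos\theta)=0$ on $[0,L/\ve]$, and by symmetry on $\R$. Hence \eqref{eq:tw} holds.

The bound on the height follows from (c). By (a), $\cos\theta$ changes sign, so $\Gamma$ is not a graph. We have $c>|a_0|$ if $\ve_0<d\min_tC_t$. The fields are periodic by uniqueness, and they decay by Lemma~\ref{lem:lin} with $W=e^{-\sigma_0y}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Traction, contractility, viscosity, friction and surface tension are enough to sustain a finger of infinite length. Neither leader cells nor anisotropy are needed. In dimensional terms, the point near which we have found the fingers is
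\[
\xi L_c^2=8\mu,\qquad\zeta_iL_c=\tfrac32|\zeta|,\qquad\gamma=\tfrac1{16}|\zeta|L_c.
\]
The fingers are much wider than $L_c$. The flat front is almost at rest, and the tip advances because the term $a_2\kappa^2$ makes curved parts of the edge faster. This is a nonlinear effect, and it also operates when the flat front is stable to long waves. For this reason the fingers are not detected by the bifurcation analysis at the flat front.

The results have two limitations. First, they are local in the parameters. At $\varpi_*$ the hydrodynamic screening length is comparable to $L_c$, whereas the estimates in \cite{ABC} give $k\approx0.035$. Our method does not reach that regime, and Theorem~\ref{th:select} does not exclude fingers outside the slowly varying class. Second, we have not studied the stability of the waves. In view of the tip splitting observed in \cite{TBM}, it would be of interest to decide whether the fastest of the selected fingers is stable.

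\appendix

\section{Velocity of a circular front}\label{app:disc}

In a disc of radius $R=1/\kappa$ we have $\bp=p(r)\be_r$ with $p=I_1(r)/I_1(R)$, where $I_1$ is the modified Bessel function. The field $\boldsymbol\varphi=\varphi(r)\be_r$ with $\varphi=I_1(kr)/I_1(kR)$ solves $\dv E(\boldsymbol\varphi)=k^2\boldsymbol\varphi$, and $E(\boldsymbol\varphi)\bn=\varphi'(R)\bn$ on the boundary. Testing \eqref{eq:bulk}--\eqref{eq:bc} with $\boldsymbol\varphi$ gives
\begin{equation}\label{eq:recip}
V\varphi'(R)=\int_0^R\bigl(\zeta_i\,p\varphi-p^2\varphi'\bigr)\frac rR\,dr-\gamma\kappa.
\end{equation}
Put $t=R-r$. The asymptotic series of $I_1$ yields \eqref{eq:disc}, and its first terms give
\[
\varphi=\frac{e^{-kt}}{\sqrt{1-\kappa t}}\Bigl(1-\frac{3\kappa^2t}{8k}+\cdots\Bigr),\qquad\frac{\varphi'}\varphi=k-\frac\kappa2+\kappa^2\Bigl(\frac3{8k}-\frac t2\Bigr)+\cdots.
\]
The expansion of $p$ is that of $\varphi$ with $k=1$. Up to $O(\kappa^3)$ we obtain
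\begin{align*}
\int_0^Rp\varphi\,\frac rR\,dr&=\frac1{k+1}\Bigl(1-\frac{3\kappa^2}{8k}\Bigr),\\
\int_0^Rp^2\varphi'\,\frac rR\,dr&=\int_0^\infty e^{-(k+2)t}\Bigl(k+\kappa\,\frac{kt-1}2+\frac{3\kappa^2}8\bigl(kt^2-(2k+3)t+k^{-1}\bigr)\Bigr)dt\\
&=\frac k{k+2}-\frac\kappa{(k+2)^2}-\frac{3(k^3+2k^2+k-2)}{4k(k+2)^3}\,\kappa^2.
\end{align*}
Hence the right-hand side of \eqref{eq:recip} is $N_0+N_1\kappa+N_2\kappa^2+O(\kappa^3)$, where
\[
N_0=\frac{\zeta_i}{k+1}-\frac k{k+2},\qquad N_1=\frac1{(k+2)^2}-\gamma,\qquad N_2=-\frac{3N_0}{8k}+\frac{3(k^3-2k-4)}{8k(k+2)^3}.
\]
Since $\varphi'(R)=k-\kappa/2+3\kappa^2/(8k)+O(\kappa^3)$, we also have
\[
N_0=ka_0,\qquad N_1=ka_1-\frac{a_0}2,\qquad N_2=ka_2-\frac{a_1}2+\frac{3a_0}{8k}.
\]
Together with $k^3-2k-4=(k-2)(k^2+2k+2)$, this proves \eqref{eq:coef}. The resulting $a_1$ agrees with the full formula for $\Lambda$ in \cite[Section 4]{BRRS}. In the small-$q$ expansion printed there (arXiv version), the constant $3-2\sqrt2$ should read $1/2$.

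\section{The growth rate at the critical point}\label{app:flat}

We prove Lemma~\ref{lem:disp}. A formula for $\Lambda$ is given in \cite{BRRS}; we derive it in a form that shows its sign. Put
\[
\lambda=\sqrt{q^2+1},\qquad\alpha=\sqrt{q^2+k^2},\qquad\beta=\sqrt{q^2+2k^2},\qquad\mathcal D=\alpha^3-q^2\beta.
\]
For the flat front, $\bp=e^y\be_y$, and $\partial_yv_y=-1$ at $y=0$. The only nonzero component of its total stress is the $yy$ component, which vanishes at $y=0$ and has derivative $k^2a_0-\zeta_i$ there. The perturbation $\cos qx$ of the boundary changes $\bp$ by $(q\sin qx,-\cos qx)e^{\lambda y}$. It changes the traction on $y=0$ by $(\zeta_i-k^2a_0-\gamma q^2)\cos qx\,\be_y$. We test the linearized equations with $\boldsymbol\varphi=(f\sin qx,\,g\cos qx)$, where
\[
f=\frac{q(\beta e^{\beta y}-\alpha e^{\alpha y})}{\mathcal D},\qquad g=\frac{\alpha^2e^{\alpha y}-q^2e^{\beta y}}{\mathcal D}.
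\]
This field solves $\dv E(\boldsymbol\varphi)=k^2\boldsymbol\varphi$, with $E(\boldsymbol\varphi)\be_y=\cos qx\,\be_y$ at $y=0$. We obtain
\begin{align*}
\Lambda={}&-1-\int_{-\infty}^0e^{(1+\lambda)y}(qf'-q^2g-2g')\,dy+\zeta_i\int_{-\infty}^0e^{\lambda y}(qf-g)\,dy\\
&+(\zeta_i-k^2a_0-\gamma q^2)\,g(0).
\end{align*}
At $\varpi_*$ this gives
\begin{align*}
-\mathcal D\Lambda_*={}&\frac{q^2}4-6+\alpha^3-q^2\beta-\frac{2\alpha^2(q^2+\alpha)}{1+\lambda+\alpha}+\frac{2q^2(\alpha^2+\beta)}{1+\lambda+\beta}\\
&+\frac{3\alpha(q^2+\alpha)}{2(\lambda+\alpha)}-\frac{3q^2(\beta+1)}{2(\lambda+\beta)},
\end{align*}
where now $\mathcal D=(4q^4+48q^2+64)/(\alpha^3+q^2\beta)>0$. Let $t=\lambda-1$, so that $q^2=t(t+2)$. Then $-\mathcal D\Lambda_*=G_\alpha+G_\beta$, where
\begin{align*}
G_\alpha&=-6-\frac{5q^2}4+\frac{\alpha^2(t\alpha+4-q^2)}{t+2+\alpha}+\frac{3\alpha(q^2+\alpha)}{2(\lambda+\alpha)},\\
G_\beta&=q^2t\Bigl(\frac{t+2-\beta}{t+2+\beta}+\frac3{2(\lambda+\beta)}\Bigr).
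\end{align*}
We remove the square roots by setting $\eta=\alpha-\lambda\in(0,1]$ and $b=\beta-\lambda\in(0,2)$. Then
\[
\lambda=\frac{3-\eta^2}{2\eta}=\frac{7-b^2}{2b},\qquad\alpha=\frac{3+\eta^2}{2\eta},\qquad t=\frac{(1-\eta)(3+\eta)}{2\eta},
\]
and substitution gives
\begin{align*}
G_\alpha&=\alpha^2\Bigl(-1+\frac{3\eta}2-\frac{\eta^2}4+\frac{4\eta}{3+\eta}\Bigr)-4-\eta^2=-t^2\,\frac{P(\eta)}{4(3+\eta)^3},\\
G_\beta&=t^2\,\frac{(7+2b-b^2)(35-11b)}{28(7+b)},
\end{align*}
with $P(\eta)=108-54\eta+21\eta^2-11\eta^3-\eta^4+\eta^5$. We compare both with
\[
\frac\lambda{\lambda+2}=\frac{3-\eta^2}{3+4\eta-\eta^2}=\frac{7-b^2}{7+4b-b^2}.
\]
First, for $0<\eta\le1$,
\begin{align*}
4(3+\eta)^3(3-\eta^2)&-(3+4\eta-\eta^2)P(\eta)\\
&=54\eta+261\eta^2-201\eta^3+32\eta^4-14\eta^5-5\eta^6+\eta^7>0.
\end{align*}
So $-G_\alpha/t^2<\lambda/(\lambda+2)$. Second, for $0<b<2$ we have $7+2b-b^2\ge7$ and
\[
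(35-11b)(7+4b-b^2)-4(7+b)(7-b^2)=15b\bigl(b-\tfrac{17}{10}\bigr)^2+49-\tfrac{167}{20}b>0.
\]
So $G_\beta/t^2>\lambda/(\lambda+2)$. Therefore $B=(G_\alpha+G_\beta)/t^2$ is positive for all real $q$, and
\[
\Lambda_*(q)=-\frac{q^4B(q)}{(1+\lambda)^2\,\mathcal D(q)}.
\]
At $q=0$ we have $\eta=1$, $b=2\sqrt2-1$, $\mathcal D=8$ and $B=\frac17(34\sqrt2-45)-\frac14=\frac{17}{28}(8\sqrt2-11)$. This gives the value of $d$. The functions $B$ and $\mathcal D$ are holomorphic near the real axis. As ${\rm Re}\,q\to\pm\infty$ in a strip we have $\eta,b\to0$, so that $B\to\frac14$, while $\mathcal D\sim\pm2q$. Hence $J=d(1+\lambda)^2\mathcal D/B$ has the stated properties in a sufficiently thin strip.\qed

\end{document}
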